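\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathcal D}
\newcommand{\SSS}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\qa}{\mathsf a}
\newcommand{\qb}{\mathsf b}
\newcommand{\qm}{\mathsf m}
\newcommand{\qq}{\mathsf q}
\newcommand{\jw}{\langle w\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Symbolic calculus for pseudodifferential operators of infinite order: quasianalytic classes and sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
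\maketitle

\begin{abstract}
The theorems on composition and change of quantization for the global symbol classes $\Gamma^{*,\infty}_{A_p,B_p,\rho}$ of Beurling and Roumieu type are proved for every $0<\rho\le1$, with the assumption $A_p,B_p\subset M_p^\rho$ weakened to $A_p,B_p\subset M_p$. They hold for non-quasianalytic sequences, for a class of regular quasianalytic sequences, and for Gevrey sequences $A_p$, $B_p$ of any positive order. The bound $A_NB_N$ for the $N$-th remainder is improved to the optimal $A_NB_N/N!$, and a sharp condition is found for the expansion to determine the operator. For arbitrary quasianalytic sequences the composition theorem is shown to be false.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification} 47G30, 46F05, 35S05\\
\textbf{Keywords} pseudodifferential operators, ultradistributions, quasianalytic classes

\section{Introduction}

Prangoski \cite{P} introduced the Shubin type symbol classes $\Gamma^{*,\infty}_{A_p,B_p,\rho}$, whose operators act on tempered ultradistributions of Beurling and Roumieu type. The sequence $M_p$ defines the test space and the growth of the symbols, $A_p$ and $B_p$ control the derivatives in $\xi$ and in $x$, and each derivative gains a factor $\langle(x,\xi)\rangle^{-\rho}$. His theorems on composition and change of quantization require that $A_p$, $B_p$ be non-quasianalytic, that $M_p$ be strongly non-quasianalytic, and that $A_p,B_p\subset M_p^\rho$. For $A_p=p!^\mu$, $B_p=p!^\nu$, $M_p=p!^s$ this means
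\[
1<\mu,\nu\le\rho s .
\]
These restrictions persist in the later work on these classes \cite{CPP,PP,PPV}. The related calculi of Asensio and Jornet \cite{AJ,As} and of Coriasco and Tokoro \cite{CoT} are also non-quasianalytic. In the quasianalytic range, Cappiello and Toft \cite{CT} and Abdeljawad, Cappiello and Toft \cite{ACT} obtained continuity, invariance and composition theorems for Gevrey classes corresponding to $\rho=0$, where there are no asymptotic expansions. The construction of a symbolic calculus for $s<1$ is singled out in \cite{CT} as a challenging problem, owing to the lack of cut-off functions.

We prove both theorems, with asymptotic expansions, for $A_p,B_p\subset M_p$ and every $0<\rho\le1$, whenever $A_p$ and $B_p$ are non-quasianalytic or satisfy a regularity condition (Theorem \ref{main}). For Gevrey sequences we obtain the whole range
\[
0<\mu,\nu\le s,\qquad 0<\rho\le1,\qquad s\ge1/2\quad(s>1/2\text{ in the Beurling case}).
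\]
The last restriction only says that the test space is not $\{0\}$. The remainder after $N$ terms is estimated on all of $\RR^{2d}$, with $A_NB_N/N!$ in place of the factor $A_NB_N$ of \cite{P}. Consequently the expansion determines the operator up to a regularizing one if $A_pB_p\subset p!M_p^{2\rho}$; in the Gevrey case this reads $\mu+\nu-1\le2\rho s$. The last section shows in which sense these conditions are sharp. It also shows that the composition theorem fails for certain oscillating quasianalytic sequences. We do not characterize the irregular sequences for which it holds.

Several ingredients are known. Cut-offs with finitely many controlled derivatives go back to Ehrenpreis and are standard in the local analytic calculus \cite{H,T}. The growth $N!^{2s-1}$ is familiar from Gevrey stationary phase expansions (see \cite{CL} and its references). Star products are known to converge on entire functions of small order (see \cite{So}). The main additional tool here is Lemma \ref{glue}, which patches symbols given on dyadic shells without leaving a quasianalytic class.

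The remaining sections have the following content.

2. \textbf{Preliminaries}. Weight sequences, cut-off functions and estimates for an oscillatory integral.

3. \textbf{The symbol classes and their basic properties}. Continuity of the operators, and exact formulas for the symbols to be studied.

4. \textbf{Symbolic calculus}. The patching lemma, summation of formal series, change of quantization and composition.

5. \textbf{Sharpness of the assumptions}. Converse results and the counterexample.

\section{Preliminaries}

We write $D=-i\partial$, $\jw=(1+|w|^2)^{1/2}$, $|w|_\infty=\max_i|w_i|$ and $\hat u(\xi)=\int e^{-ix\xi}u(x)dx$. The positive constants $C$ and $c$ may change from line to line.

By a \emph{weight sequence} we mean a positive sequence $M_p$, $M_0=1$, whose quotients $\qm_p=M_p/M_{p-1}$ are nondecreasing (Komatsu's condition $(M.1)$) and unbounded, and which satisfies $(M.2)$: $M_{p+q}\le c_0H^{p+q}M_pM_q$ for some $c_0,H\ge1$. We put $M_\alpha=M_{|\alpha|}$ and $M(t)=\sup_p\ln(t^p/M_p)$, $M(0)=0$. We have $M_pM_q\le M_{p+q}$ and
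\begin{equation}\label{w1}
M_j\le\qm_n^j\quad(j\le n),\qquad \qm_n^j\le M_{n+j}/M_n\le c_0H^{n+j}M_j\quad(j\ge0).
\end{equation}
In particular $\qm_{2p}\le C\qm_p$. Conversely, a nondecreasing unbounded positive sequence with this doubling property is the sequence of quotients of a weight sequence. We use freely that $M(t+t')\le M(2t)+M(2t')$ and $2M(t)\le M(Ht)+C$ \cite[Proposition 3.6]{K}. By \eqref{w1}, $M(\qm_n/H)\le Cn$. Hence for every $\eps>0$ there is $C$ such that
\begin{equation}\label{w2}
M(\qm_n/C)\le\eps n+\ln C,\quad\text{that is,}\quad \qm_n^j\le C^{j+1}M_je^{\eps n}\qquad(n\ge1,\ j\ge0).
\end{equation}
The quotients of weight sequences $A_p,B_p,Q_p$ are denoted by $\qa_p,\qb_p,\qq_p$. We write $A_p\prec M_p$, resp. $A_p\subset M_p$, if $A_p=O(L^pM_p)$ for every, resp. some, $L>0$. By \eqref{w1} this means $\qa_p=o(\qm_p)$, resp. $\qa_p=O(\qm_p)$.

The symbol $*$ stands for $(M_p)$ or $\{M_p\}$; when two alternatives are given, the first belongs to the $(M_p)$ case. We always assume
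\[
p!^{1/2}\prec M_p,\quad\text{resp.}\quad p!^{1/2}\subset M_p .
\]
The space $\SSS^*(\RR^d)$ consists of the smooth functions for which
\[
|u|_h=\sup_{\alpha,x}\frac{|\partial^\alpha u(x)|e^{M(|x|/h)}}{h^{|\alpha|}M_\alpha}<\infty
\]
for every, resp. some, $h>0$. It carries the usual projective, resp. inductive, topology and contains the Gaussians. Linear changes of variables and partial Fourier transforms are automorphisms of $\SSS^*$ and of its dual $\SSS'^*$ (see \cite{GS,L}). If $\sum1/\qa_p<\infty$, then $\DD^{(A_p)}$ and $\DD^{\{A_p\}}$ denote the spaces of compactly supported ultradifferentiable functions of \cite{K}.

We recall the construction of cut-offs (cf. \cite[Section 1.4]{H}). Fix a smooth probability density $\varphi_0$ with compact support in $(-1/4,1/4)$. Let $t>0$, and let $d_1,d_2,\dots$ be finitely or infinitely many positive numbers with sum at most $t/4$. Convolve the indicator of $[-3t/2,3t/2]$ with $t^{-1}\varphi_0(\cdot/t)$ and with the uniform probability densities on the intervals $[-d_j,d_j]$. The result $\vartheta$ equals $1$ near $[-t,t]$, is supported in $(-2t,2t)$, and satisfies $|\vartheta^{(j+i)}|\le C_it^{-i}/(d_1\cdots d_j)$. We call its tensor powers \emph{cut-offs of radius $t$}.

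On $\RR^{2d}$ put $\|g\|_\circ=\max_{|\delta|\le4d}\|\partial^\delta g\|_{L^\infty}$. For $t\ge1$, the choices $d_j=t/(4n)$, $j\le n$, and $d_j=1/(8\sqrt j)$, $j\le t^2$, give cut-offs $\chi_{t,n}$ and $\chi_t$ of radius $t$ on $\RR^{2d}$ with
\begin{equation}\label{cut}
\|\partial^\delta\chi_{t,n}\|_\circ\le C(4n/t)^{|\delta|}\quad(|\delta|\le n),\qquad
\|\partial^\delta\chi_t\|_\circ\le C\big(8\sqrt{|\delta|}\big)^{|\delta|}\quad(|\delta|\le t^2).
\end{equation}

For a Schwartz function $g$ of $v=(y,\eta)\in\RR^{2d}$ and $0<\theta\le1$ put
\[
I[g]=\frac1{(2\pi)^d}\int e^{-iy\eta}g(y,\eta)\,dy\,d\eta,\qquad I_\theta[g]=I[g(\theta y,\eta)],\qquad\Lambda=\sum_{i=1}^d\partial_{\eta_i}D_{y_i}.
\]

\begin{lemma}\label{osc}
The following hold, with $C$ depending only on $d$.

(i) $|I_\theta[g]|\le C\|g\|_\circ$, and for $J\ge1$
\begin{equation}\label{taylor}
I[g]=\sum_{j<J}\frac{\Lambda^jg(0)}{j!}+\int_0^1\frac{(1-\theta)^{J-1}}{(J-1)!}I_\theta[\Lambda^Jg]\,d\theta .
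\end{equation}

(ii) Suppose that $g=0$ for $|v|_\infty\le t$, where $t\ge2$. If $1\le n\le t^2$ and $\|\partial^\delta g\|_\circ\le G\Theta^{|\delta|}$ for $|\delta|\le n$, then $|I[g]|\le G\big(C(\Theta+\sqrt n)/t\big)^n$.
\end{lemma}

\begin{proof}
Integration by parts with $\langle y\rangle^{-2d}(1-\Delta_\eta)^d$ and $\langle\eta\rangle^{-2d}(1-\Delta_y)^d$ gives the bound in (i). Formula \eqref{taylor} is Taylor's formula in $\theta$ for $I_\theta[g]=(2\pi)^{-2d}\int e^{i\theta y\eta}\hat g(y,\eta)\,dy\,d\eta$.

For (ii), let $\vartheta$ be the one-dimensional factor of $\chi_{t/2,n}$ and put $\pi_i=(1-\vartheta(v_i))\prod_{j<i}\vartheta(v_j)$. Then $g=\sum_{i=1}^{2d}\pi_ig$, and $|v_i|\ge t/2$ on the support of $\pi_i$. If $v_{i'}$ is the variable paired with $v_i$ in the phase, then $|I[\pi_ig]|=|I[v_i^{-n}\partial_{v_{i'}}^n(\pi_ig)]|$. Now use (i), \eqref{cut} and $n/t\le\sqrt n$.
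\end{proof}

\section{The symbol classes and their basic properties}

From now on $0<\rho\le1$, and $A_p,B_p\subset M_p$ are weight sequences. We write $w=(x,\xi)$, $\partial^\gamma=\partial_\xi^\alpha\partial_x^\beta$ and $W_\gamma=A_\alpha B_\beta$. An estimate involving constants $C,h,m$ is said to hold \emph{in the sense of $*$} if there is $m>0$ such that for every $h>0$, resp. there is $h>0$ such that for every $m>0$, it holds with some $C$.

The class $\Gamma^*=\Gamma^{*,\infty}_{A_p,B_p,\rho}(\RR^{2d})$ of \cite{P} consists of the smooth functions $a$ such that
\[
\|a\|_{h,m}=\sup_{\gamma,w}\frac{|\partial^\gamma a(w)|\jw^{\rho|\gamma|}e^{-M(m|w|)}}{h^{|\gamma|}W_\gamma}\le C
\]
in the sense of $*$. It is contained in the space $\OO^*$ defined in the same way by the norms
\[
[a]_{h,m}=\sup_{\gamma,w}\frac{|\partial^\gamma a(w)|e^{-M(m|w|)}}{h^{|\gamma|}M_\gamma}.
\]
For $\tau\in\RR$ and $a\in\SSS'^*(\RR^{2d})$, the operator $\Op_\tau(a)$ has the kernel $\mathcal F^{-1}_{\xi\to x-y}a((1-\tau)x+\tau y,\xi)$, and $a(x,D)=\Op_0(a)$. An operator is \emph{$*$-regularizing} if its kernel, or equivalently its $\tau$-symbol, belongs to $\SSS^*(\RR^{2d})$. Such operators map $\SSS'^*$ into $\SSS^*$.

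\begin{lemma}\label{ext}
There are $\eps_0,c_1>0$ with the following property. If $h>\limsup\sqrt n/\qm_n$, $hm\le\eps_0$ and $[g]_{h,m}<\infty$, then $I[g]:=\lim_kI[\chi_{2^k}g]$ exists, and for $k\ge1$
\begin{equation}\label{tail}
|I[g]|\le C_h[g]_{h,m},\qquad |I[g]-I[\chi_{2^k}g]|\le C_h[g]_{h,m}e^{-M(c_12^k/h)}.
\end{equation}
In particular $I$ is defined on $\OO^*$, and \eqref{taylor} holds there.
\end{lemma}

\begin{proof}
For $t\ge2$ and $1\le n\le t^2$, Lemma \ref{osc}(ii) and \eqref{cut} give
\[
|I[(\chi_{2t}-\chi_t)g]|\le C_h[g]_{h,m}e^{M(Kmt)}\big(K(h\qm_n+\sqrt n)/t\big)^n,
\]
where $K\ge1$ does not depend on $h,m$. By Lemma \ref{osc}(i) this also holds with the last factor replaced by $1$, and hence for $n>t^2$. After enlarging $K$, the last factor is at most $C_h(Kh/t)^nM_n$. The infimum over $n\ge0$ therefore gives the bound $C_h[g]_{h,m}e^{M(Kmt)-M(t/(Kh))}$. For small $hm$, summation over $t=2^k,2^{k+1},\dots$ proves \eqref{tail}.

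By \eqref{tail}, $I[g_j]\to I[g]$ whenever $g_j\to g$ in $C^\infty$ and $[g_j]_{h,m}$ is bounded. For $g\in\OO^*$, the functions $e^{-\eps|v|^2}g$, $0<\eps\le1$, are Schwartz functions which satisfy the estimates of $\OO^*$ uniformly. Letting $\eps\to0$ extends \eqref{taylor}.
\end{proof}

For $a,b\in\OO^*$ and $\tau,\tau_1\in\RR$ we consider the two amplitudes
\begin{equation}\label{amp}
F(w,v)=a(x+(\tau_1-\tau)y,\xi+\eta)\qquad\text{and}\qquad F(w,v)=a(x,\xi+\eta)\,b(x+y,\xi).
\end{equation}
For either of them put
\[
\tilde f(w)=I[F(w,\cdot)],\qquad p_j(w)=\frac1{j!}\Lambda^jF(w,0).
\]
For Gevrey sequences the next proposition is due to Cappiello and Toft \cite{CT}.

\begin{proposition}\label{exact}
For $a\in\OO^*$, the operator $\Op_\tau(a)$ is continuous on $\SSS^*(\RR^d)$. The function $\tilde f$ belongs to $\OO^*$. For the first amplitude $\Op_{\tau_1}(a)=\Op_\tau(\tilde f)$, and for the second $a(x,D)b(x,D)=\tilde f(x,D)$.
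\end{proposition}

\begin{proof}
In the sense of $*$ we have
\begin{equation}\label{FO}
[\partial_w^\gamma F(w,\cdot)]_{h,m}\le Ch^{|\gamma|}M_\gamma e^{M(m|w|)},
\end{equation}
so $\tilde f\in\OO^*$ by Lemma \ref{ext}. Next,
\[
x^\alpha D^\beta a(x,D)u=\frac1{(2\pi)^d}\sum_{\beta'\le\beta}\binom\beta{\beta'}\int e^{ix\xi}(-D_\xi)^\alpha\big(\xi^{\beta'}\hat u(\xi)D_x^{\beta-\beta'}a(x,\xi)\big)d\xi .
\]
Let $h$ be as in Lemma \ref{ext}, so that $j!\le Ch^{2j}M_j^2$. If $hm$ is small, Leibniz' rule bounds this expression by $C[a]_{h,m}|\hat u|_h(Kh)^{|\alpha|+|\beta|}M_\alpha M_\beta e^{M(Km|x|)}$, with $K$ independent of $h,m$. Optimizing in $\alpha$ produces a factor $e^{-M(|x|/(K'h))}$, which absorbs the exponential. Thus $a(x,D)$ is continuous on $\SSS^*$.

The two identities are classical for Schwartz symbols. Apply them to $a_\eps=e^{-\eps|w|^2}a$ and $b_\eps=e^{-\eps|w|^2}b$. All the estimates above are uniform in $0<\eps\le1$, and $\tilde f_\eps\to\tilde f$ pointwise by the proof of Lemma \ref{ext}. Also, $b_\eps(x,D)u$ is bounded in $\SSS^*$ and converges pointwise to $b(x,D)u$; the same is then true of the Fourier transforms. Both identities follow by dominated convergence. The first one reduces the continuity of $\Op_\tau(a)$ to the case $\tau=0$.
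\end{proof}

\section{Symbolic calculus}

Put
\[
E_J=A_JB_J/J!,\qquad r_p=\max\{\qa_p,\qb_p\}^{1/(1+\rho)}.
\]

\begin{definition}
We write $f\approx\sum_jp_j$ if, in the sense of $*$,
\begin{equation}\label{exp}
\Big|\partial^\gamma\Big(f-\sum_{j<J}p_j\Big)(w)\Big|\le Ch^{|\gamma|+2J}W_\gamma E_J\jw^{-\rho(|\gamma|+2J)}e^{M(m|w|)}
\end{equation}
for all $J\ge0$, $\gamma\in\NN^{2d}$ and $w\in\RR^{2d}$.
\end{definition}

The case $J=0$ says that $f\in\Gamma^*$. This relation is stronger than the relation $\sim$ of \cite{P}, which has $A_JB_J$ in place of $E_J$ and is required only for $\jw\ge C\qm_J$.

\begin{theorem}\label{flat}
If $A_pB_p\subset p!M_p^{2\rho}$ and $f\approx0$, then $\Op_\tau(f)$ is $*$-regularizing.
\end{theorem}

\begin{proof}
Let $E_J\le CL^{2J}M_J^{2\rho}$. The infimum over $J$ in \eqref{exp} gives
\[
|\partial^\gamma f(w)|\le Ch^{|\gamma|}W_\gamma\exp\big(M(m|w|)-2\rho M((Lh)^{-1/\rho}\jw)\big).
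\]
Since $h$, resp. $m$, can be taken arbitrarily small, $f\in\SSS^*$.
\end{proof}

A positive sequence $x_p$ is \emph{almost increasing} if $x_p\le Cx_q$ for $p\le q$. We shall assume one of the following conditions.
\begin{itemize}
\item[(NQ)] $\sum1/\qa_p<\infty$ and $\sum1/\qb_p<\infty$.
\item[(R)] For some $0<\kappa<1$ and $\sigma=1-(1-\rho)\kappa$, the sequences $\qa_p/p^\sigma$, $\qb_p/p^\sigma$ and $r_p/p^\kappa$ are almost increasing. In the $(M_p)$ case they also tend to infinity.
\item[(G)] $A_p=p!^\mu$, $B_p=p!^\nu$, $M_p=p!^s$, where $0<\mu,\nu\le s$.
\end{itemize}
Condition (NQ) covers all sequences considered in the calculus of \cite{P}. In the $\{M_p\}$ case, (R) holds with $\kappa=1/2$ whenever $\qa_p/p^{(1+\rho)/2}$ and $\qb_p/p^{(1+\rho)/2}$ are almost increasing. This includes the analytic case $A_p=B_p=p!$ for every $\rho$.

Each of (NQ) and (R) implies the first of the following inequalities, and the first implies the other two:
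\begin{equation}\label{nd}
n\le C\min\{\qa_n,\qb_n\}\,r_n^{1-\rho},\qquad n\le Cr_n^2,\qquad nr_n^{2\rho}\le C\qa_n\qb_n .
\end{equation}
In particular $r_J^{2\rho J}\le C^JE_J$ for $J\ge1$.

We write $u\lhd G$ on a set if, on that set,
\[
|\partial^\gamma u(w)|\le C^{|\gamma|+1}W_\gamma\jw^{-\rho|\gamma|}G\qquad\text{for all }\gamma,
\]
with $C$ independent of $\gamma$, $w$ and all indices on which $u$, $G$ or the set depend. Let $\Omega_0=\{|w|_\infty<2\}$ and $\Omega_k=\{2^{k-1}<|w|_\infty<2^{k+1}\}$ for $k\ge1$. Only consecutive sets $\Omega_k$ meet.

Assume (NQ) or (R). Let $Q_p\subset M_p$ be a weight sequence; in case (R) suppose also that $\qq_p/p^\kappa$ is almost increasing. Given $R>0$, let $N_k$ be the largest $n\ge1$ with $R\qq_n\le2^k$. Put $N_k=1$ if there is no such $n$, and $N_{-1}=N_0$. By the doubling property, $c2^k\le\qq_{N_k}\le C2^k$. Applying \eqref{w2} to $Q_p$ and to $M_p$, we find for every $\eps>0$ constants $C,c$ such that
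\begin{equation}\label{small}
e^{-\eps N_{k-1}}\le C^{J+1}\big(Q_J2^{-kJ}\big)^{2\rho},\qquad e^{-\eps N_{k-1}}\le Ce^{-M(c2^k)}\qquad(k,J\ge0).
\end{equation}

\begin{lemma}\label{glue}
In this setting, let $u_k\in C^\infty(\Omega_k)$ satisfy $u_k\lhd e^{N_k}$ on $\Omega_k$ and $u_{k+1}-u_k\lhd e^{-N_k}$ on $\Omega_k\cap\Omega_{k+1}$. Then there are $f\in C^\infty(\RR^{2d})$ and $\eps>0$ such that $f-u_k\lhd e^{-\eps N_{k-1}}$ on $\Omega_k$.
\end{lemma}

\begin{proof}
We use a partition of unity $\psi_k=\chi^{(k)}-\chi^{(k-1)}$, $k\ge0$. Here $\chi^{(-1)}=0$, and $\chi^{(k)}$ equals $1$ near $\{|w|_\infty\le2^k\}$ and is supported in $\{|w|_\infty<2^{k+1}\}$. Put $g_k=\psi_ku_k$. On $\Omega_l$,
\begin{equation}\label{patch}
\sum_kg_k-u_l=\sum_{|k-l|=1}\psi_k(u_k-u_l).
\end{equation}
In case (NQ) take $\chi^{(k)}(w)=\chi(2^{-k}w)$ with a fixed $\chi\in\DD^{\{B_p\}}(\RR^d_x)\otimes\DD^{\{A_p\}}(\RR^d_\xi)$. Then $\psi_k\lhd1$, and $f=\sum g_k$ has the required property.

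Now assume (R). Since $\qq_p$ is doubling and $\qq_p/p^\kappa$ is almost increasing,
\begin{equation}\label{Nk}
N_k\ge c2^{ck},\qquad N_l\le C2^{(l-k)/\kappa}N_k\quad(k\le l).
\end{equation}
Take $\chi^{(k)}=\chi_{2^k,2N_{k+1}}$. Fix $k$ and write $N=N_k$. Let $\Theta\in\RR^{2d}$ have the entries $\qb_N2^{-\rho k}$ in the $x$-coordinates and $\qa_N2^{-\rho k}$ in the $\xi$-coordinates. By \eqref{Nk}, $N^{1-\sigma}\le C2^{(1-\rho)k}$, so every entry is at least $cN2^{-k}$. By \eqref{cut} and \eqref{w1},
\begin{equation}\label{gk}
|\partial^\gamma\psi_k|\le C^{|\gamma|+1}\Theta^\gamma,\qquad|\partial^\gamma g_k|\le C^N\Theta^\gamma\qquad(|\gamma|\le2N).
\end{equation}
Moreover, by \eqref{w2}, for every $\eps>0$
\begin{equation}\label{Th}
\Theta^\gamma\le C_\eps^{|\gamma|+1}W_\gamma2^{-\rho k|\gamma|}e^{\eps N}.
\end{equation}

We replace $g_k$ by an approximation all of whose derivatives are controlled. The Gelfand--Shilov space $S_\kappa^{1-\kappa}(\RR)$ is nontrivial for $0<\kappa<1$ \cite[Chapter IV, \S8]{GS}. A tensor power of the squared modulus of a nonzero element gives, after normalization, a function $\phi$ on $\RR^{2d}$ with
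\[
\int\phi=1,\qquad|\partial^\gamma\phi(z)|\le C^{|\gamma|+1}|\gamma|^{(1-\kappa)|\gamma|}e^{-c|z|^{1/\kappa}}.
\]
For $0\le j\le N$ let $s_j=1+j/N$ and $\lambda_j=\prod_{i\ne j}s_i/(s_i-s_j)$. Then $\sum_j\lambda_jP(s_j)=P(0)$ for every polynomial of degree at most $N$, and $\sum_j|\lambda_j|\le(4N)^N/N!\le(4e)^N$. Let $L$ be the diagonal matrix with entries $\delta N^{1-\kappa}/\Theta_i$, where $\delta>0$, and put
\[
f_k(w)=\sum_{j=0}^N\lambda_j\int g_k(w-s_jLz)\phi(z)\,dz .
\]

Let $|\gamma|\le N$. By \eqref{gk}, the $N$-th derivative of $s\mapsto\partial^\gamma g_k(w-sLz)$ is bounded by $\Theta^\gamma(C\delta N^{1-\kappa}|z|)^N$. Taylor's formula at $s=0$ and the bound $\int|z|^N|\phi|\le C^NN^{\kappa N}$ give $|\partial^\gamma(f_k-g_k)|\le(C\delta)^N\Theta^\gamma$. Fix $\delta$, independently of $k$, so that $C\delta\le e^{-2}$. By \eqref{Th}, on all of $\RR^{2d}$,
\begin{equation}\label{A}
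|\partial^\gamma(f_k-g_k)|\le C^{|\gamma|+1}W_\gamma2^{-\rho k|\gamma|}e^{-N_k}\qquad(|\gamma|\le N_k).
\end{equation}

For arbitrary $\gamma$, with $n=|\gamma|$, we let the derivatives fall on $\phi$ instead. Put $X=2^{-k}\jw$. The entries of $L$ are at most $C2^kN^{-\kappa}$. Hence $g_k(w-s_jLz)\ne0$ implies $NX^{1/\kappa}\le C(N+|z|^{1/\kappa})$, and so
\[
|\partial^\gamma f_k(w)|\le C^{n+N}\Theta^\gamma(n/N)^{(1-\kappa)n}e^{-2cNX^{1/\kappa}}.
\]
We have $X^{\rho n}e^{-cNX^{1/\kappa}}\le C^n(n/N)^{\kappa\rho n}$ and $1-\kappa+\kappa\rho=\sigma$. By (R), $\qa_N(n/N)^\sigma\le C\qa_{n+N}$, and likewise for $\qb$. Thus \eqref{w1} yields
\begin{equation}\label{B}
|\partial^\gamma f_k(w)|\le C^{n+1}W_\gamma\jw^{-\rho n}\exp\big(CN_k-cN_k(2^{-k}\jw)^{1/\kappa}\big).
\end{equation}

Since $\sum g_k$ is locally finite, \eqref{A} and \eqref{Nk} show that $f=\sum f_k$ converges in $C^\infty$. Let $w\in\Omega_l$. By \eqref{Nk} there is $k_0\ge2$ such that the exponent in \eqref{B} is at most $-cN_l$ for $k\le l-k_0$. The sum of these $f_k$ is therefore $\lhd le^{-cN_l}\le Ce^{-cN_l/2}$, and the corresponding $g_k$ vanish on $\Omega_l$.

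For $k>l-k_0$ we have $N_k\ge c_2N_l$ with a fixed $c_2>0$. Given $\gamma$, let $n=|\gamma|$ and $S=\{k>l-k_0:N_k\ge n\}$. By \eqref{A} and \eqref{Nk},
\[
\sum_{k\in S}|\partial^\gamma(f_k-g_k)(w)|\le C^{n+1}W_\gamma\jw^{-\rho n}e^{-c_2N_l/2}.
\]
If $n\le c_2N_l$, then $S$ contains every $k>l-k_0$, and what remains of $f-u_l$ is \eqref{patch}. Its derivative has the required bound by the hypothesis, \eqref{gk} and \eqref{Th} with $\eps$ small, because $N_{l+1}\le CN_{l-1}$.

If $n>c_2N_l$, what remains consists of $-u_l$, of the $g_k$ with $k\in S$ and $|k-l|\le1$, and of at most $Cn$ functions $f_k$ with $N_k<n$. Use the hypothesis for the first, \eqref{gk} and \eqref{Th} for the second, and \eqref{B} for the third. Since $e^{N_l}\le C^n$, the total is bounded by $C^{n+1}W_\gamma\jw^{-\rho n}e^{-N_l}$.
\end{proof}

A first consequence is that formal series can be summed in quasianalytic classes. For example, the next theorem applies to $A_p=B_p=M_p=Q_p=p!^s$ with $1/2<s\le1$ and $\rho\le2s-1$.

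\begin{theorem}
Let $*=\{M_p\}$, assume (NQ) or (R), and let $Q_p$ be as above. Let $a_0$ be smooth on $\RR^{2d}$ and let $a_j$, $j\ge1$, be smooth for $\jw>R_0\qq_j$. Suppose that on these sets, in the sense of $*$ and uniformly in $j$,
\[
|\partial^\gamma a_j(w)|\le Ch^{|\gamma|+2j}W_\gamma Q_j^{2\rho}\jw^{-\rho(|\gamma|+2j)}e^{M(m|w|)}.
\]
Then there are $f\in\Gamma^*$ and $R_1$ such that, uniformly in $J\ge1$, the function $f-\sum_{j<J}a_j$ satisfies for $\jw>R_1\qq_J$ an estimate of the same form as $a_J$.
\end{theorem}

\begin{proof}
Let $C_m\ge1$ be the constants in the hypothesis and $G_k=\inf_m\sup_{w\in\Omega_k}C_me^{M(m|w|)}$. By \eqref{small}, $G_k\le Ce^{N_k}$. If $R$ is large, then for $0\le J\le j<N_{k+1}$ we have on $\Omega_k$
\[
a_j\lhd C^j(Q_j2^{-kj})^{2\rho}G_k\le C^J(Q_J2^{-kJ})^{2\rho}e^{-2(j-J)}G_k .
\]
The case $J=0$ shows that $u_k=\sum_{j<N_k}a_j\lhd G_k$ and that Lemma \ref{glue} applies. It gives $f\in\Gamma^*$. If $R_1$ is large, $w\in\Omega_k$ and $\jw>R_1\qq_J$, then $J\le N_k$. The displayed bound controls $u_k-\sum_{j<J}a_j$, and \eqref{small} controls $f-u_k$.
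\end{proof}

We turn to the Gevrey sequences not covered by (R). For $\mu\le\nu$, condition (R) asks for $0<\kappa<1$ with $\mu\ge1-(1-\rho)\kappa$ and $\nu\ge(1+\rho)\kappa$, both inequalities being strict in the $(M_p)$ case. When it fails, the symbol estimates improve by themselves.

\begin{lemma}\label{self}
Assume (G) with $\mu\le\nu$, and suppose that (R) fails. There is $\lambda>0$ with
\begin{equation}\label{lam}
\nu\le(1+\rho)\lambda,\quad\text{resp.}\quad\nu<(1+\rho)\lambda,
\end{equation}
such that every $a\in\Gamma^*$ satisfies, in the sense of $*$,
\begin{equation}\label{imp}
|\partial_\xi^{\alpha'}\partial_x^{\beta'}\partial^\gamma a(w)|\le Ch^{|\alpha'|+|\beta'|+|\gamma|}\,|\alpha'|!^{1-\lambda}\,|\beta'|!^{\nu-\rho\lambda}\,W_\gamma\jw^{-\rho|\gamma|}e^{M(m|w|)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\rho=1$, then $\mu\le1$, resp. $\mu<1$, and we take $\lambda=s$. If $\rho<1$, put $\kappa_0=(1-\mu)/(1-\rho)$. Since (R) fails, either $\kappa_0\ge1$ or $\lambda=\kappa_0$ satisfies \eqref{lam}. Unless $1\le\kappa_0<s$, we take $\lambda=\min\{\kappa_0,s\}$, and \eqref{lam} holds. This leaves two cases.

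\emph{Case 1: $\lambda\le s$, $(1-\rho)\lambda\le1-\mu$, and $\mu<1$ if $*=\{M_p\}$.} The symbols are then entire in $\xi$. Let $n=|\gamma|\ge1$. Obtain $w'$ from $w$ by moving $\xi_1$ away from $0$ by the distance $n^\lambda$, so that $\langle w'\rangle\ge\max\{\jw,n^\lambda\}$. The Taylor series at $w'$ gives
\[
|\partial^\gamma a(w)|\le\|a\|_{h,m}(2h)^nW_\gamma\langle w'\rangle^{-\rho n}e^{M(m|w'|)}\sum_j(2h)^j(n^j/j!)^{1-\mu}.
\]
The sum is at most $2e^n$ if $h\le1/4$, and at most $C_h^n$ for every $h$ if $\mu<1$. Since $M(t)\le st^{1/s}$, we have $M(m|w'|)\le M(2m|w|)+s(2m)^{1/s}n$. Hence, in the sense of $*$,
\[
|\partial^\gamma a(w)|\le Ch^nW_\gamma\max\{\jw,n^\lambda\}^{-\rho n}e^{M(m|w|)}.
\]
Apply this to the derivative in \eqref{imp} and use $\mu-\rho\lambda\le1-\lambda$.

\emph{Case 2: $\mu\le\rho<1<s$.} Fix $\gamma$, a real unit vector $\mathbf e$ in the $\xi$-space and a point $w_0\perp\mathbf e$. Put $n=|\gamma|$, $\varrho=\langle w_0\rangle$ and $g(z)=\partial^\gamma a(w_0+z\mathbf e)$. For real $t$ we have $|g^{(j)}(t)|\le C^{j+1}j!^\rho\langle t\rangle^{-\rho j}e^{C|t|^{1/s}}$, with $C$ depending on $g$. So $g$ is entire and
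\[
|g(z)|\le C\exp\Big(C|t|^{1/s}+C\big(|z-t|\langle t\rangle^{-\rho}\big)^{1/(1-\rho)}\Big).
\]
Taking $t=\pm|z|$ shows that $g$ is of exponential type and that its indicator is at most $C|\theta|^{1/(1-\rho)}$ at the angles $\theta$ and $\pi+\theta$. If $g\ne0$, the indicator is the support function of a compact convex set \cite[Chapter 5]{Bo}. Each point $\zeta$ of this set satisfies $\mathrm{Re}(\zeta e^{-i\theta})=o(\theta)$ as $\theta\to0$, so $\zeta=0$. Thus $g$ has exponential type zero.

Let $C_s=s/\cos(\pi/(2s))$. The function $g(z)(\varrho-iz)^{\rho n}\exp(-C_s(m(\varrho-iz))^{1/s})$ has exponential type zero in the upper half-plane. On $\RR$ it is bounded by $G=\|a\|_{h,m}h^nW_\gamma$. By the Phragm\'en--Lindel\"of theorem it is bounded by $G$ in the half-plane. Treating the lower half-plane in the same way, we get
\[
|g(z)|\le G(\varrho^2+|z|^2)^{-\rho n/2}\exp\big(C_s(m(\varrho+|z|))^{1/s}\big),\qquad z\in\CC .
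\]
For $w=w_0+t\mathbf e$, Cauchy's inequality on the circle $|z-t|=2\jw+(n+j)^s$ gives
\[
|(\mathbf e\cdot\nabla)^j\partial^\gamma a(w)|\le CGK^{n+j}j!^{1-s}(\jw+n^s)^{-\rho n}e^{M(C'm|w|)}.
\]
Here $C'$ depends only on $s$, and $K=\exp(C_sm^{1/s})$. By polarization, the same bound multiplied by $e^j$ holds for $\partial_\xi^{\alpha'}\partial^\gamma a$, $|\alpha'|=j$. Applied with $\partial_x^{\beta'}\partial^\gamma$ in place of $\partial^\gamma$, it gives \eqref{imp} for $\lambda=s$, except that $h^{|\alpha'|}$ is replaced by $(eK)^{|\alpha'|}$. Hence \eqref{imp} holds for every $\lambda<s$. We take $s/(1+\rho)<\lambda<s$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $0<\rho\le1$ and $A_p,B_p\subset M_p$, and assume one of (NQ), (R), (G). Let $a,b\in\Gamma^*$.

(i) For $\tau,\tau_1\in\RR$ there are $f\in\Gamma^*$ and a $*$-regularizing $T$ with
\[
\Op_{\tau_1}(a)=\Op_\tau(f)+T,\qquad f\approx\sum_j\sum_{|\alpha|=j}\frac{(\tau_1-\tau)^j}{\alpha!}\partial_\xi^\alpha D_x^\alpha a .
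\]

(ii) There are $f\in\Gamma^*$ and a $*$-regularizing $T$ with
\[
a(x,D)b(x,D)=f(x,D)+T,\qquad f\approx\sum_j\sum_{|\alpha|=j}\frac1{\alpha!}\partial_\xi^\alpha a\,D_x^\alpha b .
\]
If (G) holds and (R) fails, both series converge in $C^\infty$, and one can take $f$ to be the sum and $T=0$.
\end{theorem}

\begin{proof}
The two series are the series $\sum p_j$ of the amplitudes \eqref{amp}. By Proposition \ref{exact}, it suffices to find $f\approx\sum p_j$ with $\tilde f-f\in\SSS^*$.

\emph{The $\{M_p\}$ case, under (NQ) or (R).} Let $\omega\ge0$ be any nondecreasing function such that
\begin{equation}\label{om}
a,b\lhd e^{\omega(|w|)},\qquad\omega(t)\le M(mt)+C_m\quad\text{for every }m>0 .
\end{equation}
One such function is $\inf_m\big(M(mt)+\ln(1+\|a\|_{h,m}+\|b\|_{h,m})\big)$, for large $h$. We construct $f$ with $\tilde f-f\in\SSS^{\{M_p\}}$ and
\begin{equation}\label{goal}
f-\sum_{j<J}p_j\lhd C^JE_J\jw^{-2\rho J}e^{2\omega(C\jw)}\qquad(J\ge0).
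\end{equation}
This implies \eqref{exp}.

Fix a large integer $k_1$. For $k>k_1$ write $t=2^{k-k_1}$. If $w\in\Omega_k$ and $|v|_\infty\le4t$, the arguments of $a$ and $b$ in \eqref{amp} have size comparable to $2^k$. So, with $G_k=e^{2\omega(C2^k)}$,
\begin{equation}\label{Fk}
|\partial_w^\gamma\partial_v^\delta F(w,v)|\le C^{|\gamma|+|\delta|+1}W_\gamma W_\delta2^{-\rho k(|\gamma|+|\delta|)}G_k ,
\end{equation}
where in $W_\delta$ the variables $y,\eta$ play the roles of $x,\xi$. Define $u_k(w)=I[\chi_tF(w,\cdot)]$ for $k>k_1$, and $u_k=0$ for $k\le k_1$. By Lemma \ref{osc}(i), $u_k\lhd G_k$ on $\Omega_k$.

Suppose that $1\le n\le t^2$ and $r_n\le2^k$. For $|\delta|\le n$ we have $W_\delta2^{-\rho k|\delta|}\le(r_n^{1+\rho}2^{-\rho k})^{|\delta|}\le r_n^{|\delta|}$. Also $n/t\le\sqrt n\le Cr_n$. Lemma \ref{osc}(ii), \eqref{cut} and \eqref{Fk} give, on $\Omega_k$,
\begin{equation}\label{key}
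I[(\chi-\chi_t)F]\lhd(C_1r_n2^{-k})^nG_k\qquad\text{for }\chi=\chi_{2t}\text{ and }\chi=\chi_{t,n}.
\end{equation}
Define $N_k$ using $Q_p=r_1\cdots r_p$. Take $R\ge\max\{1,e^2C_1\}$ so large that $N_k=1$ for $k\le k_1$ and that $Rr_n\le2^k$ implies $n\le t^2$; this is possible by \eqref{nd}. By \eqref{small} and \eqref{om}, $G_k\le Ce^{N_k}$. For large $k$, \eqref{key} with $n=N_k$ gives
\[
u_{k+1}-u_k\lhd e^{-2N_k}G_k\le Ce^{-N_k}\quad\text{on }\Omega_k\cap\Omega_{k+1}.
\]
The finitely many other $k$ only affect the constant. Let $f$ be the function given by Lemma \ref{glue}.

We claim that on $\Omega_k$
\begin{equation}\label{uk}
u_k-\sum_{j<J}p_j\lhd C^JE_J2^{-2\rho kJ}G_k\qquad(J\ge0).
\end{equation}
The case $J=0$ is known. For $J\ge1$ put $Y=\qa_J\qb_J2^{-2\rho k}$, so that $Y^J/J!\le C^JE_J2^{-2\rho kJ}$.

Suppose first that $2J\le N_k$, and let $\chi=\chi_{t,2J}$. Since $r_J\le2^k$, \eqref{key} and \eqref{nd} give
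\[
u_k-I[\chi F]\lhd C^J(r_J2^{-k})^{2\rho J}G_k\le C^JE_J2^{-2\rho kJ}G_k .
\]
By \eqref{cut} and \eqref{nd}, each of the first $2J$ derivatives of $\chi$ costs a factor $8J/t\le C\min\{\qa_J,\qb_J\}2^{-\rho k}$. The operator $\Lambda^J$ is a sum of $d^J$ derivatives, each of order $J$ in $y$ and of order $J$ in $\eta$. Therefore \eqref{taylor} and \eqref{Fk} give $I[\chi F]-\sum_{j<J}p_j\lhd C^JY^JG_k/J!$, and \eqref{uk} follows.

If $2J>N_k$, then $2^k\le Cr_J$, so $Y\ge cJ$ by \eqref{nd}. Hence $Y^j/j!\le C^JY^J/J!$ for $0\le j\le J$. Since $u_k\lhd G_k$ and $p_j\lhd C^jY^jG_k/j!$ for $j<J$, we obtain \eqref{uk} again.

By \eqref{small} and $Q_J^{2\rho}\le C^JE_J$, the difference $f-u_k$ also satisfies the bound in \eqref{uk}. This proves \eqref{goal}. Finally, on $\Omega_k$,
\[
|\partial^\gamma(\tilde f-u_k)|+|\partial^\gamma(f-u_k)|\le C^{|\gamma|+1}M_\gamma e^{-M(c2^k)}.
\]
For the first term this follows from \eqref{tail} and \eqref{FO} with $m$ small. For the second it follows from \eqref{small}. Thus $\tilde f-f\in\SSS^{\{M_p\}}$.

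\emph{The $(M_p)$ case, under (NQ) or (R).} Fix $m$ such that $\|a\|_{h,m}$ and $\|b\|_{h,m}$ are finite for all $h$. Put $t_p=2^k$ for $n_k\le p<n_{k+1}$, where $1=n_0<n_1<\cdots$ increase so fast that the following hold.
\begin{itemize}
\item $\|a\|_{2^{-k-1},m}+\|b\|_{2^{-k-1},m}\le2^{n_k}$ for $k\ge1$.
\item $t_p\sqrt p=O(\qm_p)$ and, in case (NQ), $\sum t_p(1/\qa_p+1/\qb_p)<\infty$.
\item $x_p\ge4\max_{q\le n_k}x_q$ for $p\ge n_{k+1}$. Here $x_p$ is each of $\qa_p,\qb_p,\qm_p$ and, in case (R), each of $\qa_p/p^\sigma$, $\qb_p/p^\sigma$, $(r_p/p^\kappa)^{1+\rho}$.
\end{itemize}
By the last condition, each $x_p/t_p$ is almost increasing and tends to infinity. So $\qa_p'=\max_{q\le p}\qa_q/t_q$ is comparable to $\qa_p/t_p$, and it is the sequence of quotients of a weight sequence $A_p'\prec A_p$. Define $B_p'\prec B_p$ and $M_p'\prec M_p$ in the same way.

The primed sequences satisfy all assumptions of the Roumieu case. By the first condition, \eqref{om} holds for them with $\omega(t)=M(mt)$. The function $\tilde f$ does not depend on the sequences. We obtain $f$ with $\tilde f-f\in\SSS^{\{M_p'\}}\subseteq\SSS^{(M_p)}$, satisfying \eqref{goal} for $A_p'$, $B_p'$ and this $\omega$. This implies \eqref{exp} in the sense of $(M_p)$.

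\emph{The case where (G) holds and (R) fails.} The argument is symmetric in $x$ and $\xi$, so let $\mu\le\nu$. Expand $\partial_w^\gamma\Lambda^J\Lambda^jF$ by Leibniz' rule and apply \eqref{imp}, counting the derivatives that come from $\Lambda^j$ in $\alpha'$ and $\beta'$. Since $(J+j)!\ge J!j!$, we obtain in the sense of $*$
\[
|\partial^\gamma p_{J+j}(w)|\le Ch^{|\gamma|+2J}W_\gamma E_J\jw^{-\rho(|\gamma|+2J)}e^{M(m|w|)}\cdot h^{2j}j!^{\nu-(1+\rho)\lambda}.
\]
By \eqref{lam}, the last factor is summable in $j$ for small $h$, resp. for every $h$. So $f=\sum p_j$ converges and satisfies \eqref{exp}. In the same way, for fixed $w$ and in the sense of $*$,
\[
[\Lambda^jF(w,\cdot)]_{h,m}/j!\le Ch^{2j}j!^{\nu-(1+\rho)\lambda}.
\]
By Lemma \ref{ext}, the remainder in \eqref{taylor} tends to zero. Hence $\tilde f=f$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the operators $\Op_\tau(a)+T$, with $a\in\Gamma^*$ and $T$ $*$-regularizing, form an algebra. It does not depend on $\tau$ and is closed under transposition.
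\end{corollary}

\begin{proof}
We have ${}^t\Op_\tau(a)=\Op_{1-\tau}(a(x,-\xi))$. If $K$ is the kernel of $T$, the estimate in the proof of Proposition \ref{exact}, applied to $\partial_y^\beta K(\cdot,y)$, shows that $\Op_\tau(a)T$ is $*$-regularizing. By transposition so is $T\Op_\tau(a)$. Now apply Theorem \ref{main}.
\end{proof}

\section{Sharpness of the assumptions}

\begin{proposition}
Assume (NQ).

(i) The assumption $A_p,B_p\subset M_p$ is necessary for $\Op_0(a)$ and $\Op_1(a)$ to map $\SSS^*$ into itself for all $a\in\Gamma^*$.

(ii) For $*=\{M_p\}$, Theorem \ref{main}(ii) becomes false if $E_J$ is replaced by a sequence $E_J'\prec E_J$.

(iii) For $*=\{M_p\}$, Theorem \ref{main}(ii) becomes false if $T$ is omitted.
\end{proposition}

\begin{proof}
(i) Let $u$ be a Gaussian and $a=\varphi(x)\psi(\xi)$, where $\varphi$, $\psi$ are compactly supported, of class $B_p$, $A_p$ and of the type under consideration. Then $\Op_0(a)u=\varphi\cdot\psi(D)u$, and the Fourier transform of $\Op_1(a)u$ is $\psi\cdot\widehat{\varphi u}$. Fix $\psi$ so that the analytic function $\psi(D)u$ does not vanish at $0$. Taking $\varphi=\varphi_1/\psi(D)u$, we see that every test function $\varphi_1$ of class $B_p$ supported near $0$ is of class $M_p$. The closed graph theorem, tested on $e^{itx_1}\varphi_1(x)$, gives $M(t)\le B(Ct)+C$, where $B$ is the function associated with $B_p$. This means $B_p\subset M_p$. The second formula gives $A_p\subset M_p$ in the same way.

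(ii) The classical function $g_A(t)=\sum_kA_k(2\qa_{k+1})^{-k}e^{2i\qa_{k+1}t}$ is of class $\{A_p\}$ and satisfies $|g_A^{(j)}(0)|\ge A_j$. Take compactly supported $a,b\in\Gamma^*$ equal to $g_A(\xi_1)$ and $g_B(x_1)$ near $0$. Then $|p_J(0)|\ge E_J$. The estimates \eqref{exp} for $J$ and $J+1$, with $E'$ in place of $E$, would give $E_J\le C^{J+1}(E_J'+E_{J+1}')$. This is impossible, since $E_{J+1}\le C^{J+1}E_J$.

(iii) Take nonnegative $\varphi\in\DD^{(B_p)}$ and $\psi_1\in\DD^{(A_p)}$, both equal to $1$ near $0$, and let $\psi=\psi_1g_A(\xi_1)$. The function $\psi_1(D)\varphi$ is analytic and not identically zero, so it is nonzero at the points of some sparse sequence $z_k\to\infty$. Put $b=\varphi(x)\psi(\xi)$ and $a=\sum_k\eps_k\varphi(x-z_k)\psi_1(\xi)$, with $\eps_k>0$ so small that $a\in\Gamma^*$. Then $\tilde f(z_k,\xi)=\Phi_k(\xi)\psi(\xi)$, where $\Phi_k$ is entire and $\Phi_k(0)\ne0$. If $\|\tilde f\|_{h,1}$ were finite, division by $\Phi_k$ would give $A_j\le|\partial_{\xi_1}^j\psi(0)|\le C_k(2h\langle z_k\rangle^{-\rho})^jA_j$ for all $j$. This is false for large $k$.
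\end{proof}

If $a$ and $b$ have disjoint supports, all terms of the expansion of $a(x,D)b(x,D)$ vanish. The next theorem thus shows that the condition of Theorem \ref{flat} is sharp. For Gevrey sequences with $1<\mu,\nu\le s$, the threshold is exactly $\mu+\nu-1\le2\rho s$.

\begin{theorem}
Assume (NQ), and let $B_p$ satisfy $(M.3)$, that is, $\sum_{j>n}1/\qb_j\le Cn/\qb_n$. Then $a(x,D)b(x,D)$ is $*$-regularizing for all $a,b\in\Gamma^*$ with disjoint supports if and only if $A_pB_p\subset p!M_p^{2\rho}$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorems \ref{main} and \ref{flat}. If the condition fails, then $\qa_N\qb_N/(N\qm_N^{2\rho})\to\infty$ along a sequence of integers $N$. For these $N$ define $\varrho$ and $\ell$ by
\[
\varrho^{2\rho}=\frac{\qa_N\qb_N}{N\theta^2},\qquad\ell=\frac{\theta\varrho^\rho N}{\qb_N}=\frac{\qa_N}{\theta\varrho^\rho}.
\]
Here $\theta=\theta_N\to\infty$ so slowly that $\varrho/\qm_N\to\infty$, $\ell/\varrho\to0$ and $\ell\varrho^\rho\to\infty$; note that $N/\qb_N\to0$ by (NQ).

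By $(M.3)$, the numbers $d_j=c\theta\varrho^\rho/\qb_{\max\{j,N\}}$ have sum at most $\ell/4$ if $c$ is small. Taking $\varphi_0\in\DD^{(B_p)}$ in the construction of Section 2, we get cut-offs $\varphi_N\in\DD^{(B_p)}(\RR^d)$ of radius $\ell$ with $|\partial^\beta\varphi_N|\le C^{N+|\beta|}(\theta\varrho^\rho)^{-|\beta|}B_\beta$. By \eqref{w1} we also have $\ell^j\le C^{N+j}(\theta\varrho^\rho)^{-j}A_j$.

Let $\psi\in\DD^{(A_p)}$ be supported in $|\xi|\le1/4$, with $\psi(0)=1$. Put $z_N=(\varrho,0,\dots,0)$, $y_N=(5\ell,0,\dots,0)$ and
\begin{align*}
a&=\sum_N\eps^N\varphi_N(x-z_N)\,\psi(\varrho^{-\rho}(\xi-z_N))\,e^{iy_N\xi},\\
b&=\sum_N\eps^N\varphi_N(x-z_N-y_N)\,\psi(\varrho^{-\rho}(\xi-z_N)).
\end{align*}
We let $N$ run through a subsequence so sparse that terms with different $N$ have disjoint supports both in $x$ and in $\xi$. Then $a$ and $b$ have disjoint supports. Fix $\eps>0$ small enough to absorb the factors $C^N$. Since $\theta_N\to\infty$ and each term is of Beurling type, $\|a\|_{h,0}$ and $\|b\|_{h,0}$ are finite for every $h$. So $a,b\in\Gamma^*$ in both cases.

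Only the $N$-th terms contribute to $\tilde f(z_N,z_N)$, and
\[
|\tilde f(z_N,z_N)|=\frac{\eps^{2N}}{(2\pi)^d}\Big|\int\varphi_N(\varrho^{-\rho}y)\hat\psi(y)\,dy\Big|=\eps^{2N}(1+o(1)),
\]
because $\ell\varrho^\rho\to\infty$. But $\tilde f\in\SSS^*$ would imply $|\tilde f(z_N,z_N)|\le(C\qm_N/\varrho)^N$, which is impossible as $\varrho/\qm_N\to\infty$.
\end{proof}

Finally we show that the alternative (NQ), (R), (G) cannot simply be deleted from Theorem \ref{main}, even if no expansion is required.

\begin{theorem}
Let $d=1$, $\rho=1/4$ and $*=\{M_p\}$. There is a weight sequence $M_p\ge p!^{1/2}$ such that, with $A_p=B_p=M_p$, some composition $a(x,D)b(x,D)$, $a,b\in\Gamma^*$, is not of the form $f(x,D)+T$ with $f\in\Gamma^*$ and $T$ $*$-regularizing.
\end{theorem}

\begin{proof}
Let $n_0=2$, $n_{i+1}=n_i^{50}$ and $\qm_1=1$. For $n=n_i$ put
\[
\qm_p=p^{1/2}\ \text{ on }[n,n^2],\qquad\qm_p=p^3/n^5\ \text{ on }[n^2,n^5],\qquad\qm_p=n^{25/3}p^{1/3}\ \text{ on }[n^5,n^{50}].
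\]
Then $\qm_p\ge\sqrt p$, $\qm_{2p}\le8\qm_p$, and $\qm_p/p^{1/3}$ is nondecreasing. For $N=n_i^5$ we have $\qm_N=N^2$.

\emph{Step 1. If $g\in\SSS^*(\RR^2)$ and $\|g\|_{h,1}<\infty$ for some $h$, then $g=0$.} Fix $(x,\xi)$ and put $G(t)=g(x+t,\xi)$. For $t>0$,
\[
|G^{(j)}(t)|\le C^{j+1}M_j\min\{e^{-M(t/C)},\,t^{-j/4}e^{M(2t)}\}.
\]
Let $n=n_i$, and express $G(0)$ by Taylor's formula of order $n$ at $t=K\sqrt n$, with integral remainder. Since $M_j\le n^{j/2}$ for $j\le n$ and $M(t)\le t^2/2$,
\[
|G(0)|\le Ce^{CKn-M(K\sqrt n/C)}+C^{n+1}n^{n/2}\frac{(K\sqrt n)^{3n/4}}{n!}e^{2K^2n}.
\]
For $n\le p\le n^2$ we have $M(e\sqrt p)=M(e\qm_p)\ge p$. So, for a fixed large $K$ and all large $i$, $M(K\sqrt n/C)\ge(K/(eC))^2n-1$, and the first term tends to $0$ as $i\to\infty$. The second is at most $C_K^nn^{-n/8}$. Hence $G(0)=0$.

\emph{Step 2. Test symbols.} Let $\phi=\phi_1^2$, where $\hat\phi_1\ne0$ is even, nonnegative, compactly supported and of Gevrey class $4/3$. Then $\phi\ge0$, $\hat\phi\ge0$ and $|\phi^{(j)}(t)|\le C^{j+1}e^{-c|t|^{3/4}}$. For $N=n_i^5$ put $\ell=N^{3/2}$, $L=N^{5/3}$ and
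\[
a_N=\phi(x-\ell)\phi(\xi)e^{-i\ell\xi},\qquad b_N=\phi(x)\phi(\xi)e^{iL\xi}.
\]
We have $\qm_{N+j}\ge N^{5/3}(N+j)^{1/3}$. So, for $j=|\gamma|$,
\[
\jw^{j/4}\big(|\partial^\gamma a_N|+|\partial^\gamma b_N|\big)\le C^{j+1}(\ell^{5/4}+Lj^{1/3})^j\le C^{j+1}\qm_{N+j}^j .
\]
By \eqref{w1} there is $h_0$ with $\|a_N\|_{h_0,0}+\|b_N\|_{h_0,0}\le C^N$. The symbol of $a_N(x,D)b_N(x,D)$ is
\[
\tilde f_N=e^{i(L-\ell)\xi}\,\Phi(x-\ell,\xi),\qquad\Phi(x,\xi)=\frac{\phi(x)\phi(\xi)}{2\pi}\int e^{ix\eta}\phi(\xi+\eta)\hat\phi(\eta)\,d\eta .
\]
Here $\Phi(0,0)>0$ and $|\partial^\gamma\Phi(w)|\le C^{|\gamma|+1}e^{-c|w|^{3/4}}$. Thus $\tilde f_N\in\Gamma^*$. Since $N/L\to0$, Leibniz' rule gives $|\partial_\xi^N\tilde f_N(\ell,0)|\ge c(L/2)^N$ for large $N$. Also $M_N\le N^{2N}$, and $M(\ell)\le CN$ by \eqref{w2}. Hence, for every fixed $h$,
\begin{equation}\label{big}
\|\tilde f_N\|_{h,1}\ge c_h^N\big(L\ell^{1/4}N^{-2}\big)^N=c_h^NN^{N/24}.
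\end{equation}

\emph{Step 3. A category argument.} Let $X\subseteq\Gamma^*$ be the Banach space defined by the norm $\|\cdot\|_{h_0,0}$. Suppose that the symbol $\tilde f$ of $a(x,D)b(x,D)$ lies in $\Gamma^*+\SSS^*$ for all $a,b\in X$. For integers $h\ge1$, let $Z_h$ be the set of pairs $(a,b)\in X\times X$ for which $\tilde f=f+g$ with $\|f\|_{h,1}\le h$ and $|g|_h\le h$. These sets cover $X\times X$. They are closed, by the Arzel\`a--Ascoli theorem and because $\tilde f(w)$ depends continuously on $(a,b)$ by Lemma \ref{ext}.

By Baire's theorem some $Z_h$ has an interior point. By bilinearity, every $\tilde f$ can then be written as $f+g$ with $g\in\SSS^*$ and $\|f\|_{h,1}\le C\|a\|_{h_0,0}\|b\|_{h_0,0}$. For the pair $(a_N,b_N)$, Step 1 forces $g=0$. So $\|\tilde f_N\|_{h,1}\le C^N$, contrary to \eqref{big}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} A. Abdeljawad, M. Cappiello, J. Toft, \emph{Pseudo-differential calculus in anisotropic Gelfand--Shilov setting}, arXiv:1805.03497.

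\bibitem{As} V. Asensio, \emph{Quantizations and global hypoellipticity for pseudodifferential operators of infinite order in classes of ultradifferentiable functions}, arXiv:2104.09198.

\bibitem{AJ} V. Asensio, D. Jornet, \emph{Global pseudodifferential operators of infinite order in classes of ultradifferentiable functions}, RACSAM 113 (2019), 3477--3512.

\bibitem{Bo} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.

\bibitem{CPP} M. Cappiello, S. Pilipovi\'c, B. Prangoski, \emph{Parametrices and hypoellipticity for pseudodifferential operators on spaces of tempered ultradistributions}, J. Pseudo-Differ. Oper. Appl. 5 (2014), 491--506.

\bibitem{CT} M. Cappiello, J. Toft, \emph{Pseudo-differential operators in a Gelfand--Shilov setting}, Math. Nachr. 290 (2017), 738--755; arXiv:1505.04096.

\bibitem{CL} B. Colmey, R. Lascar, \emph{Partial differential operators and Fourier integral operators in the Gevrey setting and applications}, arXiv:2503.04189.

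\bibitem{CoT} S. Coriasco, P. M. Tokoro, \emph{Gelfand--Shilov spaces and operators with ultradifferential weighted symbols on non-compact manifolds}, arXiv:2606.27327.

\bibitem{GS} I. M. Gelfand, G. E. Shilov, \emph{Generalized Functions}, Vol. 2, Academic Press, 1968.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{K} H. Komatsu, \emph{Ultradistributions, I. Structure theorems and a characterization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 20 (1973), 25--105.

\bibitem{L} M. Langenbruch, \emph{Hermite functions and weighted spaces of generalized functions}, Manuscripta Math. 119 (2006), 269--285.

\bibitem{PP} S. Pilipovi\'c, B. Prangoski, \emph{Complex powers for a class of infinite order hypoelliptic operators}, arXiv:1609.03728.

\bibitem{PPV} S. Pilipovi\'c, B. Prangoski, J. Vindas, \emph{Infinite order $\Psi$DOs: composition with entire functions, new Shubin--Sobolev spaces, and index theorem}, arXiv:1711.05628.

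\bibitem{P} B. Prangoski, \emph{Pseudodifferential operators of infinite order in spaces of tempered ultradistributions}, J. Pseudo-Differ. Oper. Appl. 4 (2013), 495--549.

\bibitem{So} M. A. Soloviev, \emph{Algebras with convergent star products and their representations in Hilbert spaces}, arXiv:1312.6571.

\bibitem{T} F. Treves, \emph{Introduction to Pseudodifferential and Fourier Integral Operators}, Vol. 1, Plenum Press, 1980.

\end{thebibliography}

\end{document}
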